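\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\lc}{\lesssim}
\newcommand{\gc}{\gtrsim}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Smoothness preserved by sublinear operators]{Smoothness preserved by sublinear operators: The exact range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Translation invariant sublinear operators which are bounded on $L^p$ are known to preserve smoothness of order at most one. We find the exact extent of this principle. All such operators are bounded and continuous on the Sobolev spaces $H^s_p$ for $0<s<1+1/p$. For operators with an $L^p(\ell^q)$ bound, acting on $F^s_{p,q}$, the sharp condition is $s<1+1/p$ if $q\le\max\{p,2\}$ and $s<1+1/q$ otherwise. The second threshold comes from the mechanism which Seeger and Ullrich used for Haar projections.
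\end{abstract}

\maketitle

\section{Introduction}

Kinnunen \cite{Ki} showed that the Hardy--Littlewood maximal operator is bounded on $W^{1,p}(\R^d)$, $1<p<\infty$. Haj\l asz and Onninen observed that almost no information about the operator is needed for this.

\begin{thm}\cite{HO}.
Let $1<p<\infty$. Suppose that $T$ is bounded on $L^p(\R^d)$, commutes with translations, and satisfies $Tf\ge0$ and $T(f+g)\le Tf+Tg$. Then $T$ is bounded on $W^{1,p}(\R^d)$.
\end{thm}

For closely related classes of operators Korry treated the Bessel potential spaces $H^s_p$, $0\le s\le 1$, and, under vector-valued hypotheses, the Triebel--Lizorkin spaces $F^s_{p,q}$, $0<s<1$; see \cite{K2}, \cite{K1}. To our knowledge the general theory stops at $s=1$, and two questions have remained open.

The first is how far the principle extends. The corner of $|x_1|$ excludes $s\ge1+1/p$. For the particular operator $f\mapsto|f|$ this is the only obstruction, by work of Bourdaud and Meyer \cite{BM} and Oswald \cite{Os}; see also \cite[\S25]{Tr}.

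The second question is continuity. For nonlinear maps it does not follow from boundedness, as the symmetric decreasing rearrangement shows \cite{AL}. Luiro \cite{Lu} proved that the Hardy--Littlewood operator is continuous on $W^{1,p}$ by studying the optimal radii, and other operators have since been treated individually, e.g.\ in \cite{LXY}. We refer to \cite{Ca} for a survey and to \cite{We} for results on second derivatives.

The purpose of this paper is to answer both questions. We call a map $T$ from $L^p=L^p(\R^d)$ to the real-valued functions in $L^p$ \emph{sublinear} if
\[
T(f+g)\le Tf+Tg,\qquad T(\lambda f)=\lambda Tf\quad(\lambda\ge0).
\]
Thus positive homogeneity is assumed, but not positivity. Let $\cO_p$ be the class of sublinear operators which commute with translations and satisfy $\|Tf\|_p\le C\|f\|_p$. Let $\cO_{p,q}$ consist of those $T\in\cO_p$ for which
\begin{equation}\label{vv}
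\Big\|\Big(\sum_k|Tu_k|^q\Big)^{1/q}\Big\|_p\le C\Big\|\Big(\sum_k|u_k|^q\Big)^{1/q}\Big\|_p .
\end{equation}
Define
\[
s(p,q)=\begin{cases}1+1/p&\text{if } q\le\max\{p,2\},\\ 1+1/q&\text{if } q>\max\{p,2\}.\end{cases}
\]
Our main result is the following.

\begin{theorem}\label{main}
Let $d\ge1$ and $1<p,q<\infty$.

(i) If $0<s<s(p,q)$, then every $T\in\cO_{p,q}$ maps $F^s_{p,q}(\R^d)$ continuously into itself, and $\|Tf\|_{F^s_{p,q}}\le C\|f\|_{F^s_{p,q}}$. If $\min\{p,2\}\le q\le\max\{p,2\}$, the same holds for every $T\in\cO_p$.

(ii) If $s\ge s(p,q)$, then there is $T\in\cO_{p,q}$ which is not bounded on $F^s_{p,q}(\R^d)$.
\end{theorem}

\begin{figure}[ht]
\begin{tikzpicture}[xscale=4,yscale=1.7]
\draw[fill=black!25] (0,0)--(0,1)--(.5,1.5)--(.5,1.8)--(1,1.8)--(1,0)--cycle;
\draw[->] (0,0)--(1.12,0) node[right]{$\frac1q$};
\draw[->] (0,0)--(0,2.1) node[above]{$s$};
\draw[dashed] (0,1)--(1,1);
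\draw[dotted] (0,1.5)--(.5,1.5) (0,1.8)--(.5,1.8) (.5,0)--(.5,1.5);
\node[left] at (0,1){$1$};
\node[left] at (0,1.5){$\frac32$};
\node[left] at (0,1.85){$1+\frac1p$};
\node[below] at (.5,0){$\frac12$};
\node[below] at (1,0){$1$};
\end{tikzpicture}
\caption{The range in Theorem \ref{main} for a fixed $p<2$}\label{fig}
\end{figure}

For $p<2$ the threshold jumps at $q=2$, see Figure \ref{fig}, and the Sobolev spaces $H^s_p=F^s_{p,2}$ lie on the favorable side of the jump.

\begin{corollary}\label{cor}
Let $1<p<\infty$ and $0<s<1+1/p$. Every $T\in\cO_p$ is bounded and continuous on $H^s_p$ and on $F^s_{p,p}$. In particular it is continuous on $W^{1,p}$.
\end{corollary}

This applies to Carleson's operator \cite{Hu}, and to the spherical maximal operator for $p>d/(d-1)$, $d\ge 2$ (\cite{St}, \cite{Bo}). It also applies to every maximal singular integral, square function or variation operator of convolution type which is bounded on $L^p$.

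The guiding idea is taken from Seeger and Ullrich \cite{SU2}, who built on \cite{SU1} and on work of Christ and Seeger \cite{CS}. The jumps of Haar functions of frequency $2^k$, inspected at frequency $2^{k+N}$, occupy a fraction $2^{-N}$ of the line. If $2^N$ well separated frequencies are superposed, these small sets fill a fixed portion of the line. This produces the threshold $s=1/q$ for Haar projections. We replace the jumps by the corners of $|\cos(2^kx_1)|$, which raises the threshold by one.

Two further ingredients are needed. The obvious operator which creates corners at many frequencies, a sum of absolute values of Littlewood--Paley pieces, is not bounded on $L^p$. For $q>\max\{p,2\}$ we get around this by sending different selections of frequencies to different places. For $p<q\le2$ we show that nothing of the kind is possible: the contributions of the corners all have the same sign, and this makes them summable over the frequencies.

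In \S2 we describe the spaces by second differences. The test functions are introduced in \S3 and used in \S4 to prove part (ii) of the theorem. Part (i) is proved in \S5. Each part rests on one proposition, and these are proved in \S6 and \S7. Some complements and open problems are collected in \S8.

\section{Preliminaries}

We write $\|(u_k)\|_{p,q}=\|(\sum_k|u_k|^q)^{1/q}\|_p$ and let $M$ be the Hardy--Littlewood maximal operator. The Fefferman--Stein inequality \cite{FS} states that $\|(Mu_k)\|_{p,q}\lc\|(u_k)\|_{p,q}$ for $1<p,q<\infty$.

Let $\mathrm{Id}=\sum_{k\ge0}P_k$ be a smooth Littlewood--Paley decomposition. For $k\ge1$ the multiplier of $P_k$ is $\psi(2^{-k}\xi)$, with $\psi$ supported in $\{1/2\le|\xi|\le2\}$. Let $\widetilde P_k$ be operators of the same type, with slightly larger supports, such that $\widetilde P_kP_k=P_k$. To prove continuity we need a little freedom in the smoothness weights.

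\begin{definition}
Let $0<s_0\le s_1<2$. A sequence $w=(w_k)_{k\ge0}$ is of \emph{type $(s_0,s_1)$} if $w_0=1$ and $2^{s_0}\le w_{k+1}/w_k\le2^{s_1}$. The space $F^w_{p,q}$ consists of all $f\in L^p$ for which
\[
\|f\|_{F^w_{p,q}}=\|(w_kP_kf)\|_{p,q}<\infty .
\]
With $w_k=2^{ks}$ this formula defines $F^s_{p,q}$, for every $s>0$.
\end{definition}

Note that $\|f\|_p\lc\|f\|_{F^w_{p,q}}$. Let $\tau_hf=f(\cdot+h)$ and
\[
\Delta_h=\tau_h-2\,\mathrm{Id}+\tau_{-h},\qquad D_k=\Delta_{2^{-k}e},
\]
where $e$ is one of the $d$ coordinate vectors. The formula for the Fej\'er kernel gives
\begin{equation}\label{fejer}
\Delta_{Rh}=\sum_{|m|<R}(R-|m|)\,\tau_{mh}\Delta_h,\qquad R=1,2,\dots
\end{equation}
Fix an even, smooth $\phi\ge0$ supported in $\{|x|\le1/2\}$ with $\int\phi=1$, and put $\phi_k=2^{kd}\phi(2^k\cdot)$. The next lemma is of a standard kind.

\begin{lemma}\label{diff}
Let $1<p,q<\infty$, let $w$ be of type $(s_0,s_1)$, and let $f\in L^p$. Then

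(i) $\|(w_kD_kf)\|_{p,q}\lc\|f\|_{F^w_{p,q}}$;

(ii) $\sup_K\big\|\sum_{k=0}^Kw_kD_kf\big\|_p\lc\|f\|_{F^w_{p,2}}$;

(iii) for $n\ge1$, with $C$ independent of $n$,
\[
\|f\|_{F^w_{p,q}}\le C_n\|f\|_p+C\sum_e\big\|(w_k\,\phi_k*D_kf)_{k\ge n}\big\|_{p,q}.
\]
\end{lemma}

\begin{proof}
Put $P_j=0$ for $j<0$. We claim that for some $\delta>0$
\begin{equation}\label{offdiag}
\big\|(w_kD_kP_{k+i}f)_{k\ge0}\big\|_{p,q}\lc2^{-\delta|i|}\|f\|_{F^w_{p,q}},\qquad i\in\Z .
\end{equation}
For $i\le0$ we have $|D_k\widetilde P_{k+i}u|\lc2^{2i}Mu$ and $w_k\le2^{s_1|i|}w_{k+i}$, so the Fefferman--Stein inequality applies.

For $i>0$ we have $w_k\le2^{-s_0i}w_{k+i}$. It therefore suffices to show that the map $(u_k)\mapsto(\tau_{\pm2^{-k}e}\widetilde P_{k+i}u_k)$ has norm $O(i)$ on $L^p(\ell^q)$. This is clear for $p=q$. If $\kappa_k$ is the kernel of the $k$-th component, then
\[
\int_{|x|>2|y|}|\kappa_k(x-y)-\kappa_k(x)|\,dx\lc
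\begin{cases}\min\{1,2^{k+i}|y|\}&\text{for all }k,\\ (2^{k+i}|y|)^{-1}&\text{if }2^k|y|\ge2.\end{cases}
\]
The sum over $k$ is $O(i)$, and the vector-valued Calder\'on--Zygmund theorem \cite{BCP} gives the bound for all $p$. This proves \eqref{offdiag}.

Summing in $i$ we get (i). For fixed $i$ the functions $D_kP_{k+i}f$ are frequency localized, so the Littlewood--Paley inequality gives
\[
\Big\|\sum_{k\le K}w_kD_kP_{k+i}f\Big\|_p\lc\big\|(w_kD_kP_{k+i}f)_k\big\|_{p,2}.
\]
Now (ii) follows from \eqref{offdiag}. Finally, $\widehat\phi(\xi)\sum_j(2\cos\xi_j-2)$ does not vanish for $1/2\le|\xi|\le2$. Hence $|P_kf|\lc M(\sum_e\phi_k*D_kf)$ for $k\ge1$, which gives (iii).
\end{proof}

\section{Families of test functions}\label{test}

In this section $1<p<q<\infty$, $1+1/q\le s<2$, and $D_l$ is taken in the direction $e_1$. Let $I=[0,\pi]^d$ and $I^*=[-1,5]^d$. Fix a Schwartz function $\chi\ge0$ such that $\chi\ge1$ on $I^*$ and $\widehat\chi$ is supported in the unit ball. Put
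\[
\varphi_k(x)=\chi(x)\cos(2^kx_1),\qquad k\ge3 .
\]
Let $Q_k$ have the multiplier $\beta(2^{-k}\xi)$, where $\beta$ is smooth, is supported in $\{3/4<|\xi|<5/4\}$, and equals $1$ on $\{7/8\le|\xi|\le9/8\}$. Then $Q_k\varphi_k=\varphi_k$, and $Q_k\varphi_l=0$ for $l\ne k$. The square function $Su=(\sum_{k\ge3}|Q_ku|^2)^{1/2}$ satisfies
\begin{equation}\label{square}
\|(Su_l)\|_{p,q}\lc\|(u_l)\|_{p,q}
\end{equation}
for all $1<p,q<\infty$; see \cite{BCP} or \cite[Ch.~V]{GR}.

For a finite set $A$ of integers $\ge3$ define
\[
f_A=\sum_{k\in A}2^{-ks}\varphi_k,\qquad G_A=\sum_{k\in A}2^{-ks}|\varphi_k| .
\]
We have $P_j\varphi_k=0$ unless $|j-k|\le1$, and $|P_j\varphi_k|\lc M\chi$. Therefore
\begin{equation}\label{testnorm}
\|f_A\|_{F^s_{p,q}}\lc(\#A)^{1/q}.
\end{equation}
The corners make $G_A$ larger than this. Set
\[
\Gamma(N)=\begin{cases}2^{N(s-1-1/q)}&\text{if }s>1+1/q,\\ N^{1/q}&\text{if }s=1+1/q.\end{cases}
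\]
With $s-1$ in place of $s$, these are the growth rates found for Haar projections in \cite{SU1}, \cite{SU2}.

\begin{proposition}\label{corners}
There are $c>0$ and $N_0$ with the following property. If $N\ge N_0$ and $A$ is an $(N+2)$-separated set of $2^N$ integers $\ge3$, then
\[
\Big\|\Big(\sum_{l\ge0}|2^{ls}D_lG_A|^q\Big)^{1/q}\Big\|_{L^p(I)}\ge c\,2^{N/q}\,\Gamma(N).
\]
\end{proposition}

\section{Lower bounds for sublinear operators}

We prove Theorem \ref{main}(ii). If $s\ge1+1/p$, take $Tf=|f|$, and choose $f\in C^\infty_c$ with $f(x)=x_1$ for $|x|\le2$. Then $D_k|f|(x)\ge2^{-k}$ when $|x|\le1$ and $|x_1|\le2^{-k-1}$. Near the origin we get
\[
\sup_k2^{k(1+1/p)}D_k|f|(x)\gc|x_1|^{-1/p}.
\]
By Lemma \ref{diff}(i), $|f|$ does not belong to $F^{1+1/p}_{p,q}$, and hence not to $F^s_{p,q}$.

It remains to treat
\[
q>\max\{p,2\},\qquad 1+1/q\le s<1+1/p .
\]
Let $N\ge N_0$ and $J=2^N$, and choose an integer $K\ge J^{q/(q-2)}$. Let $B$ be an $(N+2)$-separated set of $JK$ integers $\ge3$, and split it into sets $B_1,\dots,B_J$ of $K$ elements each. An element $z$ of
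\[
Z=B_1\times\dots\times B_J
\]
selects one frequency from each $B_j$. Put
\[
A(z)=\{z_1,\dots,z_J\},\qquad S_zu=\sum_{j=1}^J|Q_{z_j}u| .
\]
Given points $y_z\in\R^d$, $z\in Z$, we define
\begin{equation}\label{TN}
T_Nu(x)=K^{1/q}(\#Z)^{-1/p}\max_{z\in Z}S_zu(x+y_z).
\end{equation}
This operator is sublinear and commutes with translations.

\begin{lemma}\label{TNbound}
$T_N$ satisfies \eqref{vv} with a constant which depends only on $p$, $q$ and $d$.
\end{lemma}

\begin{proof}
Let $\E$ denote the average over $z\in Z$. We use Rosenthal's inequality \cite{Ro}: for independent $X_j\ge0$,
\[
\E\Big(\sum_jX_j\Big)^q\le C_q\Big[\sum_j\E X_j^q+\Big(\sum_j\E X_j\Big)^q\Big].
\]
For fixed $u$ and $x$ take $X_j=|Q_{z_j}u(x)|$. Since $q>2$,
\[
\sum_j\E X_j^q=K^{-1}\sum_{k\in B}|Q_ku(x)|^q\le K^{-1}Su(x)^q .
\]
By the Cauchy--Schwarz inequality and the choice of $K$,
\[
\sum_j\E X_j=K^{-1}\sum_{k\in B}|Q_ku(x)|\le(J/K)^{1/2}Su(x)\le K^{-1/q}Su(x).
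\]
Hence
\begin{equation}\label{ros}
K\,\E(S_zu)^q\lc(Su)^q .
\end{equation}
Now bound the maximum in \eqref{TN} by an $\ell^q$ sum. Since $p\le q$,
\[
\Big(\sum_l|T_Nu_l(x)|^q\Big)^{p/q}\le K^{p/q}\,\E\Big(\sum_lS_zu_l(x+y_z)^q\Big)^{p/q}.
\]
The translations disappear when we integrate in $x$. Jensen's inequality and \eqref{ros} then give
\[
\|(T_Nu_l)\|_{p,q}^p\le\int\Big(\sum_lK\,\E(S_zu_l)^q\Big)^{p/q}dx\lc\|(Su_l)\|_{p,q}^p .
\]
We conclude by \eqref{square}.
\end{proof}

\begin{lemma}\label{TNlarge}
If the points $y_z$ are sufficiently far apart, then
\[
\|T_Nf_B\|_{F^s_{p,q}}\gc\Gamma(N)\|f_B\|_{F^s_{p,q}} .
\]
\end{lemma}

\begin{proof}
We have $S_zf_B=G_{A(z)}$. This function is continuous and tends to zero at infinity. It is strictly positive on $I^*$, because $\cos(2^kt)=0$ implies $|\cos(2^{k'}t)|=1$ for $k'>k$. So if the $y_z$ are far enough apart, the cubes $I^*-y_z$ are disjoint and
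\[
T_Nf_B(x-y_z)=K^{1/q}(\#Z)^{-1/p}G_{A(z)}(x),\qquad x\in I^*,\ z\in Z .
\]
Apply Lemma \ref{diff}(i), and use Proposition \ref{corners} on each of the $\#Z$ cubes $I-y_z$. This gives $\|T_Nf_B\|_{F^s_{p,q}}\gc(JK)^{1/q}\Gamma(N)$. Now compare with \eqref{testnorm}.
\end{proof}

To obtain a single operator, choose $N_\nu\ge N_0$ with $\Gamma(N_\nu)\ge4^\nu$. Construct the operators $T_{N_\nu}$ as in Lemma \ref{TNlarge}, from pairwise disjoint sets $B=B^\nu$. By Lemma \ref{TNbound},
\[
T=\sum_{\nu\ge1}2^{-\nu}T_{N_\nu}
\]
belongs to $\cO_{p,q}$. Only the $\nu$-th term is nonzero on $f_{B^\nu}$. Thus $\|Tf_{B^\nu}\|_{F^s_{p,q}}\gc2^\nu\|f_{B^\nu}\|_{F^s_{p,q}}$, and $T$ is unbounded. \qed

\section{Upper bounds for sublinear operators}\label{upper}

Let $T$ satisfy either hypothesis of Theorem \ref{main}(i), and let $w$ be of type $(s_0,s_1)$ with $s_1<s(p,q)$. We shall prove
\begin{equation}\label{goal}
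\|Tf\|_{F^w_{p,q}}\lc\|f\|_{F^w_{p,q}} .
\end{equation}
Since $-T(g-f)\le Tf-Tg\le T(f-g)$, the operator $T$ is Lipschitz on $L^p$.

\begin{lemma}\label{lin}
For each $f\in L^p$ there is an $\R$-linear operator $L$ on $L^p$, with real values, such that
\begin{equation}\label{defect}
\Delta_hTf-L\Delta_hf\ge0\qquad\text{for all }h\in\R^d .
\end{equation}
It is bounded on $L^p$ and on $L^p(\ell^q)$, with norms bounded independently of $f$.
\end{lemma}

\begin{proof}
We use the Hahn--Banach--Kantorovich theorem \cite[Thm.~1.25]{AB}. It states that a linear map on a subspace, with values in a Dedekind complete vector lattice and dominated by a sublinear map, has a linear extension which is still dominated. Real $L^p$ is such a lattice, and $\lambda Tf\le T(\lambda f)$ for all real $\lambda$. So there is an $\R$-linear $L$ with $Lf=Tf$ and $Lu\le Tu$ for all $u$. By translation invariance,
\[
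\Delta_hTf-L\Delta_hf=(T\tau_hf-L\tau_hf)+(T\tau_{-h}f-L\tau_{-h}f)\ge0 .
\]
From $-T(-u)\le Lu\le Tu$ we see that $L$ inherits the $L^p$ bound of $T$, and also \eqref{vv} if $T\in\cO_{p,q}$.

If $q$ lies between $p$ and $2$, the $L^p$ bound suffices. Indeed, by separating real and imaginary parts we may consider a bounded linear operator on real $L^p$. Such an operator is trivially bounded on $L^p(\ell^p)$, and it is bounded on $L^p(\ell^2)$ by the Marcinkiewicz--Zygmund theorem \cite[Ch.~V]{GR}. Interpolation gives the bound on $L^p(\ell^q)$.
\end{proof}

Inequality \eqref{defect} bounds the second differences of $Tf$ from below only. The identity \eqref{fejer} turns this into an upper bound. We begin with a scalar version.

\begin{lemma}\label{apriori}
Let $T\in\cO_p$ and $0<\theta<1+1/p$. There is an integer $R\ge2$ such that
\begin{equation}\label{besov}
\|\Delta_hTf\|_p\lc\sum_{j\ge0}R^{-j\theta}\|\Delta_{R^jh}f\|_p .
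\end{equation}
In particular, if $f\in W^{2,p}$ then $Tf\in F^w_{p,q}$.
\end{lemma}

\begin{proof}
Let $g=Tf$, let $R$ be even, and let $V_\pm$ be the positive and negative parts of $\Delta_hg$. By \eqref{defect}, $\|V_-\|_p\lc\|\Delta_hf\|_p$. By \eqref{fejer},
\[
\frac R2\sum_{|m|\le R/2}\tau_{mh}V_+\le\Delta_{Rh}g+\sum_{|m|<R}(R-|m|)\tau_{mh}V_- .
\]
The summands on the left are nonnegative, so the left side has $L^p$ norm at least $\frac12R^{1+1/p}\|V_+\|_p$. Hence
\[
\|\Delta_hg\|_p\le2R^{-1-1/p}\|\Delta_{Rh}g\|_p+C_R\|\Delta_hf\|_p .
\]
Choose $R$ with $2R^{-1-1/p}\le R^{-\theta}$ and iterate. The remainder tends to zero because $g\in L^p$. This proves \eqref{besov}.

If $f\in W^{2,p}$, then $\|\Delta_hf\|_p=O(\min\{1,|h|^2\})$, and so $\|\Delta_hg\|_p=O(|h|^\theta)$. Take $\theta>s_1$ and apply Lemma \ref{diff}(iii).
\end{proof}

The vector-valued version has a free exponent $r$, which measures how the excess in the upper bound is distributed over the frequencies.

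\begin{proposition}\label{gain}
Let $1<p<\infty$, $1<r\le q<\infty$, and let $w$ be of type $(s_0,s_1)$ with $s_1<1+1/\max\{p,r\}$. Let $g\in L^p$ be real-valued. Suppose that for each coordinate direction $e$ there are nonnegative $\lambda_k,\mu_k\in L^p$, depending on $e$, such that
\begin{equation}\label{twosided}
-\lambda_k\le D_kg\le\lambda_k+\mu_k,\qquad k\ge0 .
\end{equation}
Then for every $\eps>0$
\[
\|g\|_{F^w_{p,q}}\le\eps\sum_e\|(w_k\mu_k)\|_{p,r}+C_\eps\Big(\|g\|_p+\sum_e\|(w_k\lambda_k)\|_{p,q}\Big),
\]
where $C_\eps$ does not depend on $g$, $\lambda_k$, $\mu_k$.
\end{proposition}

\subsection*{Boundedness}
Let first $f\in W^{2,p}$ and $g=Tf$, so that $\|g\|_{F^w_{p,q}}<\infty$ by Lemma \ref{apriori}. With $L$ as in Lemma \ref{lin} put
\[
\lambda_k=|LD_kf|,\qquad\mu_k=D_kg-LD_kf\ge0 .
\]
Then \eqref{twosided} holds, and $\|(w_k\lambda_k)\|_{p,q}\lc\|f\|_{F^w_{p,q}}$ by Lemmas \ref{lin} and \ref{diff}(i). Define $r=p$ if $p<q\le2$, and $r=q$ otherwise. In both cases
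\[
1+1/\max\{p,r\}=s(p,q).
\]
We claim that
\begin{equation}\label{mubound}
\|(w_k\mu_k)\|_{p,r}\lc\|g\|_{F^w_{p,q}}+\|f\|_{F^w_{p,q}} .
\end{equation}
For $r=q$ this follows from $\mu_k\le|D_kg|+\lambda_k$ and Lemma \ref{diff}(i).

Now let $p<q\le2$. Since the $\mu_k$ are nonnegative, we can add them up before taking absolute values. Lemma \ref{diff}(ii) gives
\begin{align*}
\|(w_k\mu_k)\|_{p,p}\le\Big\|\sum_kw_k\mu_k\Big\|_p
&=\sup_K\Big\|\sum_{k\le K}w_kD_kg-L\sum_{k\le K}w_kD_kf\Big\|_p\\
&\lc\|g\|_{F^w_{p,2}}+\|f\|_{F^w_{p,2}} .
\end{align*}
As $q\le2$, this implies \eqref{mubound}. (The positivity used here is a dyadic relative of the inequality of C\'ordoba and C\'ordoba \cite{CC} for the fractional Laplacian of a convex function of $f$.)

Proposition \ref{gain} and \eqref{mubound} yield
\[
\|g\|_{F^w_{p,q}}\le C\eps\|g\|_{F^w_{p,q}}+C'_\eps\|f\|_{F^w_{p,q}},
\]
with $C$ independent of $\eps$. For small $\eps$ the first term on the right is absorbed, and \eqref{goal} follows for $f\in W^{2,p}$.

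For general $f\in F^w_{p,q}$ let $f_K=\sum_{k\le K}P_kf$. Then $f_K\in W^{2,p}$, $\|f_K\|_{F^w_{p,q}}\lc\|f\|_{F^w_{p,q}}$, and $Tf_K\to Tf$ in $L^p$. Fatou's lemma gives \eqref{goal}.

\subsection*{Continuity}
We use a slowly growing weight, in the manner of the frequency envelopes of nonlinear PDE. Let $0<s<s(p,q)$ and suppose that $f_j\to f=f_\infty$ in $F^s_{p,q}$. Since $p,q<\infty$, there are integers $1\le K_1<K_2<\cdots$ with
\[
\sup_{j\le\infty}\big\|(2^{ks}P_kf_j)_{k\ge K_l}\big\|_{p,q}\le2^{-l},\qquad l\ge1 .
\]
Choose $0<\eta<1$ with $s+\eta<s(p,q)$, and set
\[
a_k=2^{\eta\,\#\{l:\,K_l\le k\}},\qquad w_k=a_k2^{ks}.
\]
Then $w$ is of type $(s,s+\eta)$, and $\sup_j\|f_j\|_{F^w_{p,q}}<\infty$. By \eqref{goal}, the $Tf_j$, $j\le\infty$, are also bounded in $F^w_{p,q}$. Splitting the norm at $k=K$ we get
\[
\|Tf_j-Tf\|_{F^s_{p,q}}\le C_K\|f_j-f\|_p+C/a_K .
\]
Let $j\to\infty$ and then $K\to\infty$. Since $a_K\to\infty$, this completes the proof of Theorem \ref{main}(i). Corollary \ref{cor} consists of the cases $q=2$ and $q=p$. \qed

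\section{Proof of Proposition \ref{corners}}

Put $\sigma=s-1>0$. For $k\in A$ and $1\le n\le N$ let
\[
E_{k,n}=\big\{x\in I:\ \operatorname{dist}(2^kx_1,\tfrac\pi2+\pi\Z)\le2^{-n-1}\big\}.
\]
We first show that there is $n_0$, independent of $N$ and $A$, such that
\begin{equation}\label{peak}
2^{(k+n)s}D_{k+n}G_A\ge2^{n\sigma-2}\quad\text{on }E_{k,n},\qquad n_0\le n\le N .
\end{equation}

Let $l=k+n$. For every $j$ the triangle inequality gives
\[
D_l|\varphi_j|\ge-|D_l\varphi_j|\ge-C\min\{1,4^{j-l}\}.
\]
Since $0<s<2$, the off-diagonal terms satisfy
\begin{equation}\label{others}
2^{ls}\sum_{j\in A\setminus\{k\}}2^{-js}D_l|\varphi_j|\ge-C .
\end{equation}
For the diagonal term let $x\in E_{k,n}$ and $\delta=2^{-n}$. Write $2^kx_1=\frac\pi2+\pi m+t$ with $|t|\le\delta/2$. The second difference $D_l$ of $|\cos(2^kx_1)|$ at $x$ equals
\[
\sin(\delta+t)+\sin(\delta-t)-2|\sin t|=2\sin\delta\cos t-2|\sin t|\ge\delta/2 .
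\]
We have $\chi(x)\ge1$ and $\chi(x\pm2^{-l}e_1)=\chi(x)+O(\delta)$. Hence $D_l|\varphi_k|(x)\ge\delta/2-C\delta^2$. Together with \eqref{others} this gives $2^{ls}D_lG_A(x)\ge2^{n\sigma-1}-C$, and \eqref{peak} follows.

Next we show that the sets $E_{k,n}$ are evenly spread. In the variable $x_1$, the set $E_{k,n}$ consists of $2^k$ intervals of length $2^{-k-n}$, so $|E_{k,n}|=\pi^{d-1}2^{-n}$. If $k'\in A$ and $k'>k$, then $k'\ge k+N+2$. Each of these intervals is therefore longer than the period $\pi2^{-k'}$ of $E_{k',n}$, and we get
\[
|E_{k,n}\cap E_{k',n}|\lc4^{-n}.
\]
Consequently the functions $H_n=2^{n-N}\sum_{k\in A}\mathbf 1_{E_{k,n}}$ satisfy
\[
\|H_n\|_1=\pi^{d-1},\qquad\|H_n\|_2^2\lc4^{n-N}\big(2^{N-n}+4^{N-n}\big)\lc1 .
\]
Since $p/q<1<2$, H\"older's inequality implies $\|H_n\|_{p/q}\gc1$.

By the separation of $A$, different pairs $(k,n)$ give different values of $k+n$. Thus \eqref{peak} shows that on $I$
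\[
\sum_l|2^{ls}D_lG_A|^q\gc2^N\sum_{n=n_0}^N2^{n(\sigma q-1)}H_n .
\]
For nonnegative functions Minkowski's inequality is reversed in $L^{p/q}$. Hence, for $N\ge2n_0$,
\[
\Big\|\sum_l|2^{ls}D_lG_A|^q\Big\|_{L^{p/q}(I)}\gc2^N\sum_{n=n_0}^N2^{n(\sigma q-1)}\gc2^N\Gamma(N)^q .
\]
Taking $q$-th roots finishes the proof. \qed

\section{Proof of Proposition \ref{gain}}

Fix a direction $e$ and an integer $n\ge1$. Put $R=2^n$ and $h_k=2^{-k}e$. By \eqref{twosided} the functions $V_k=D_kg+\lambda_k$ are nonnegative, and
\begin{equation}\label{split}
|\phi_k*D_kg|\le\phi_k*V_k+CM\lambda_k .
\end{equation}
We estimate $(w_k\phi_k*V_k)_{k\ge n}$ by duality. Let $b_k\ge0$ with $\|(b_k)\|_{p',q'}\le1$, and define
\[
U_k=\max_{|m|\le R/2}\tau_{mh_k}(\phi_k*b_k).
\]
Then $\tau_{mh_k}U_k\ge\phi_k*b_k$ for $|m|\le R/2$, and so
\[
\phi_k*b_k\le2R^{-2}\sum_{|m|<R}(R-|m|)\,\tau_{mh_k}U_k .
\]
Multiply by $V_k\ge0$, integrate, and move the translations onto $V_k$. Using \eqref{fejer} we get, for $k\ge n$,
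\[
\int(\phi_k*V_k)\,b_k\le2R^{-2}\int U_k\Big(D_{k-n}g+\sum_{|m|<R}(R-|m|)\tau_{mh_k}\lambda_k\Big).
\]
For $|m|\le R$ we have $\tau_{mh_k}U_k\le C_nMb_k$. The upper bound in \eqref{twosided} now yields
\begin{equation}\label{dual}
\int(\phi_k*V_k)\,b_k\le2R^{-2}\int U_k\,\mu_{k-n}+C_n\int(\lambda_{k-n}+\lambda_k)\,Mb_k .
\end{equation}

For the first term on the right we need a better bound for $U_k$. Since $2-1/\min\{p',r'\}=1+1/\max\{p,r\}$, we can choose $\rho$ with
\[
1<\rho<\min\{p',r'\},\qquad s_1<2-1/\rho .
\]
Let $M^e$ be the one-dimensional maximal operator in the direction $e$. For $|t|\le2^{-k}$ we have $\phi_k*b_k(y)\lc Mb_k(y+te)$. Raise this to the power $\rho$, average in $t$, and put $y=x+mh_k$ with $|m|\le R/2$. We obtain
\[
U_k(x)^\rho\lc2^k\int_{|t|\le R2^{-k}}Mb_k(x+te)^\rho\,dt\lc R\,M^e\big[(Mb_k)^\rho\big](x),
\]
with constants independent of $R$. Apply the Fefferman--Stein inequality to $M^e$ on $L^{p'/\rho}(\ell^{r'/\rho})$, and then to $M$. As $r'\ge q'$, this gives
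\begin{equation}\label{Ubound}
\|(U_k)\|_{p',r'}\lc R^{1/\rho}\|(b_k)\|_{p',r'}\le R^{1/\rho}.
\end{equation}

Multiply \eqref{dual} by $w_k$, use $w_k\le R^{s_1}w_{k-n}$, and sum over $k\ge n$. H\"older's inequality, \eqref{Ubound} and duality give
\[
\big\|(w_k\phi_k*V_k)_{k\ge n}\big\|_{p,q}\le CR^{s_1-2+1/\rho}\|(w_k\mu_k)\|_{p,r}+C_n\|(w_k\lambda_k)\|_{p,q},
\]
where $C$ is independent of $n$. The exponent of $R$ is negative. We combine this with \eqref{split} and Lemma \ref{diff}(iii), and choose $n$ large in terms of $\eps$. \qed

\section{Concluding remarks}

\subsection{\it Besov spaces}
In the Besov scale the second index plays no role. By \eqref{besov} and the description of $B^s_{p,q}$ by second differences, every $T\in\cO_p$ is bounded on $B^s_{p,q}$ for $0<s<1+1/p$ and $0<q\le\infty$.

\subsection{\it Operators dominated by a square function}\label{dominated}
The operators \eqref{TN} are adapted to one pair $(p,q)$. Assuming all vector-valued inequalities at once still does not restore the range $s<1+1/p$. Choose pairwise disjoint $(N+2)$-separated sets $A_N$ of $2^N$ integers $\ge3$, and put
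\[
Tu=\sup_N2^{-N/2}\sum_{k\in A_N}|Q_ku| .
\]
Then $Tu\le Su$, so $T\in\cO_{p,q}$ for all $1<p,q<\infty$. On the other hand $Tf_{A_N}=2^{-N/2}G_{A_N}$. By \eqref{testnorm}, Lemma \ref{diff}(i) and Proposition \ref{corners}, $T$ is unbounded on $F^s_{p,q}$ whenever $3/2+1/q<s<1+1/p$.

\subsection{\it Some open problems}

\subsubsection{The intersection of the classes}
Which $F^s_{p,q}$ are preserved by all operators that satisfy \eqref{vv} for every pair of exponents? Theorem \ref{main} gives the answer for $q\le\max\{p,2\}$. For larger $q$, the theorem and \S\ref{dominated} place the threshold between $1+1/q$ and $1+\min\{1/p,\,1/2+1/q\}$. We have not determined it.

\subsubsection{Carleson's operator}
Is Carleson's operator bounded on $F^s_{p,q}$ when $q>\max\{p,2\}$ and $1+1/q\le s<1+1/p$? By Theorem \ref{main}(ii), a proof would have to use more than sublinearity, translation invariance and \eqref{vv} for the given pair $(p,q)$.

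\end{document}
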